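\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\overline{\Phi}}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}
\newcommand{\ka}{\kappa}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the asymptotically Gaussian bound\\
on the Rademacher tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis confirmed a conjecture of Efron by bounding the tails of all
normalized Rademacher sums by an explicit function asymptotic to the standard
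normal tail. An elementary proof of his theorem is presented, with the same
constants and on the same range. It consists in differentiating the
exponentially tilted tail probability and applying Jensen's inequality.
Neither induction, nor the Berry--Esseen inequality, nor computer algebra is
needed. The argument also gives a smaller bound for large deviations.
\end{abstract}

\tableofcontents

\section{Introduction, summary, and discussion}\label{intro}

Consider the normalized Rademacher sum
\[
S_n:=a_1\vp_1+\dots+a_n\vp_n,
\]
in which the random variables (r.v.'s) $\vp_i$ are independent and uniform on
$\{-1,1\}$, and the real coefficients satisfy
\begin{equation}\label{eq:norm}
a_1^2+\dots+a_n^2=1.
\end{equation}
We compare $S_n$ with a standard normal r.v.\ $Z$, whose density and tail
function are written as $\vpi(x):=e^{-x^2/2}/\sqrt{2\pi}$ and
$\G(x):=\P(Z>x)$.

Hoeffding's bound \cite{hoeff}, $\P(S_n\ge x)\le e^{-x^2/2}$ for $x\ge0$,
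exceeds $\G(x)$ by a factor of order $x$ when $x$ is large. Building on work
of Eaton \cite{eaton}, Pinelis \cite{pin94} replaced this factor by a
constant:
\begin{equation}\label{eq:c}
\P(S_n\ge x)\le c\,\G(x),
\end{equation}
with $c=2e^3/9=4.46\dots$. Bobkov, G\"otze, and Houdr\'e \cite{BGH} found a
proof of \eqref{eq:c} by induction on $n$, with a larger $c$. Refinements of
that induction led to $c=3.22$ in \cite{pin07} and then to the optimal value
$c=3.178\dots$, due to Bentkus and Dzindzalieta \cite{BD}.

Efron \cite{efron} had conjectured that, for large $x$, the factor $c$ can be
taken close to $1$. This was established by the following theorem, which is
the subject of the present paper.

\begin{theorem}[Pinelis \cite{pin12}]\label{th}
Let $C:=5\sqrt{2\pi e}\,\P(|Z|<1)=14.10\dots$. Then, for every $x>0$,
\begin{equation}\label{eq:main}
\P(S_n\ge x)\le Q(x):=\G(x)+\frac{C\vpi(x)}{9+x^2}
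<\G(x)\Big(1+\frac Cx\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
Since $\sqrt{2\pi e}\,\vpi(1)=1$, one has
$Q(1)=\G(1)+\frac12\P(|Z|<1)=\frac12=\P(\vp_1\ge1)$. Thus $C$ cannot be
lowered in the definition of $Q$.
\end{remark}

The only earlier proof of Theorem~\ref{th} known to us is that of
\cite{pin12}. It treats small coefficients by an exponential tilt and the
Berry--Esseen inequality, with the constant $0.56$ from \cite{shev}. The
extremal problems that arise are solved by means of Tchebycheff--Markov
systems. Large coefficients are removed by the induction of \cite{BGH}, and
the main result of \cite{pin07} covers an intermediate range of $x$. Both the
extremal problems and the induction step require extensive computer algebra.

The proof below uses none of those results. A single integral inequality,
Lemma~\ref{lem:key}, handles coefficients of all sizes at once. The rest is
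calculus in one variable, together with a few values of $\exp$, $\ln$, and
$\G$, for which four-place tables suffice. On the way we obtain the bound
\begin{equation}\label{eq:new}
\P(S_n\ge x)\le e^{2.6/x}\,\frac{\vpi(x)}x\qquad\text{for all }x>0,
\end{equation}
which already contains Efron's conjecture. It is smaller than $Q(x)$ for
$x\ge2.3$, and it replaces the factor $1+C/x$ in \eqref{eq:main} by
$1+(2.6+o(1))/x$ as $x\to\infty$.

As in \cite{efron,pin12}, such bounds carry over to self-normalized sums. Let
$X_1,\dots,X_n$ be r.v.'s whose joint law is invariant under changes of signs,
and put $V_n:=\sum_iX_i/(\sum_iX_i^2)^{1/2}$, with $0/0:=0$. Given
$|X_1|,\dots,|X_n|$, the r.v.\ $V_n$ is either $0$ or a normalized Rademacher
sum. This yields

\begin{corollary}
The bounds \eqref{eq:main} and \eqref{eq:new} are also valid for
$\P(V_n\ge x)$.
\end{corollary}

Several ideas in the proof are borrowed. The derivative of the tilted tail is
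an instance of the Margulis--Russo formula \cite{margulis,russo}, which we
derive in the form needed. For equal coefficients, integrating it gives the
classical beta integral for the binomial tail. That integral is the starting
point of the Gaussian comparisons of Carter and Pollard \cite{CP} and of Zubkov
and Serov \cite{ZS}. The weights $\theta_i$ below are normalized influences of
a halfspace; see Keller and Klein \cite{KK} for a study of these. The use of
symmetry and Chebyshev's inequality for small $x$ follows \cite{pin07,pin12}.
What appears to be new is the reduction of arbitrary coefficients to one
parameter by averaging them with these weights.

\section{Proof of Theorem~\ref{th}: outline}\label{outline}

Here we state four lemmas and deduce the theorem from them. Their proofs
occupy Section~\ref{proofs}.

The idea is to let the tilting parameter $t$ run over all of $[0,\infty)$.
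The tilted probability of the event $\{S_n\ge x\}$ starts at $\P(S_n\ge x)$
and never exceeds $1$. Its derivative in $t$ is at least $\P(S_n\ge x)$ times
an explicit function. Integration in $t$ therefore bounds $\P(S_n\ge x)$ from
above.

\begin{center}*****\end{center}

After changing signs and deleting zero terms, we may suppose that all the
$a_i$ are positive. Fix $x>0$ and put
\[
P:=\P(S_n\ge x).
\]
We assume throughout that $P>0$, since otherwise all the upper bounds on $P$
are trivial. Define $\ka(0):=0$ and
\begin{equation}\label{eq:ka}
\ka(v):=\frac v2-\frac{\ln\cosh v}v=\int_0^1(sv-\tanh sv)\dd s
\qquad\text{for }v>0.
\end{equation}
Then
\begin{equation}\label{eq:ka'}
\ka'(v)=\int_0^1s\tanh^2(sv)\dd s,
\end{equation}
so that $\ka$ is nonnegative, increasing, and convex on $[0,\infty)$.

\begin{lemma}\label{lem:key}
There is a number $b\in(0,1/x]$ such that
\begin{equation}\label{eq:key}
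\frac1P\ge1+x\int_0^\infty e^{xt-t^2/2}\,w(t)\dd t,
\quad\text{where}\quad
w(t):=(1-\tanh bt)\,e^{xt\ka(bt)}.
\end{equation}
\end{lemma}

The number $b$ is an average of the $a_i$. The first factor of $w$ is the loss
caused by the discreteness of $S_n$. The second is the gain from
$\E e^{tS_n}$ being smaller than $\E e^{tZ}$.

The next two lemmas eliminate $b$, the first by replacing $w$ with a tangent
line and the second by replacing $b$ with $1/x$.

\begin{lemma}\label{lem:large}
One has $P\le e^{2.6/x}\vpi(x)/x$.
\end{lemma}

\begin{lemma}\label{lem:mid}
If $\tau>0$ and $x^2\tau\ka'(\tau)\le1+\tanh\tau$, then
$P\le(1+\tanh\tau)^{-x^2}$.
\end{lemma}

The last lemma concerns only the function $Q$.

\begin{lemma}\label{lem:Q}
The following lower bounds hold:
\begin{enumerate}
\item[\rm(i)] $Q(x)\ge\min\big(\frac12,\frac1{2x^2}\big)$ for $0<x\le1.55$;
\item[\rm(ii)] $Q(x)\ge\big(\frac{13}{25}\big)^{x^2}$ for $x\ge1.55$, and
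$Q(x)\ge\big(\frac{17}{32}\big)^{x^2}$ for $x\ge2$;
\item[\rm(iii)] $Q(x)>e^{2.6/x}\vpi(x)/x$ for $x\ge2.3$.
\end{enumerate}
\end{lemma}

We shall also use Gordon's inequality \cite{gordon}
\begin{equation}\label{eq:mills}
\G(x)>\frac{x\vpi(x)}{1+x^2}.
\end{equation}
It holds because the difference of its two sides has derivative
$-2\vpi(x)/(1+x^2)^2<0$ and tends to $0$ as $x\to\infty$.

\begin{proof}[Proof of Theorem~\ref{th}]
The strict inequality in \eqref{eq:main} is immediate from \eqref{eq:mills}.
It remains to show that $P\le Q(x)$.

Symmetry and Chebyshev's inequality give
$P\le\min\big(\frac12,\frac1{2x^2}\big)$. So, for $x\le1.55$, part~(i) of
Lemma~\ref{lem:Q} applies. For $x\ge2.3$, combine Lemma~\ref{lem:large} with
part~(iii).

For the remaining $x$, use Lemma~\ref{lem:mid}. By \eqref{eq:ka},
\[
\tau\ka'(\tau)=\frac\tau2-\tanh\tau+\frac{\ln\cosh\tau}\tau,
\]
which gives these values:
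\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{range of }x&\tau&\cosh\tau&1+\tanh\tau&\tau\ka'(\tau)\\ \hline
{[1.55,\,2]}&\ln5&13/5&25/13=1.923\dots&0.4753\dots\\
{[2,\,2.3]}&\ln4&17/8&32/17=1.882\dots&0.3545\dots
\end{array}
\]
Since $2^2\cdot0.476<1.91$ and $2.3^2\cdot0.355<1.88$, the hypothesis of
Lemma~\ref{lem:mid} is met in both rows. Hence $P\le(13/25)^{x^2}$ on the
first range and $P\le(17/32)^{x^2}$ on the second, and part~(ii) of
Lemma~\ref{lem:Q} finishes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:key}, \ref{lem:large}, \ref{lem:mid},
and \ref{lem:Q}}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $S^{(i)}:=S_n-a_i\vp_i$ and $D_i:=\{x-a_i\le S^{(i)}<x+a_i\}$. On $D_i$,
the inequality $S_n\ge x$ is equivalent to $\vp_i=1$. Off $D_i$, its validity
does not depend on $\vp_i$. Averaging over $\vp_i$ therefore gives
\begin{equation}\label{eq:pivot}
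\E\vp_i\,e^{tS^{(i)}}\ii{S_n\ge x}
=\tfrac12\E e^{tS^{(i)}}\,\mathbf I_{D_i}
\ge\tfrac12\P(D_i)\,e^{t(x-a_i)}
\end{equation}
for $t\ge0$. The equality here, taken at $t=0$, shows that
\[
\theta_i:=\E(\vp_i\mid S_n\ge x)=\frac{\P(D_i)}{2P}\in[0,1].
\]
Put
\[
m:=\sum_i\theta_ia_i=\E(S_n\mid S_n\ge x)\ge x
\qquad\text{and}\qquad
b:=\frac1m\sum_i\theta_ia_i^2.
\]
By \eqref{eq:norm}, $0<b\le1/m\le1/x$.

Now consider the tilted tail probability
\[
F(t):=\frac{\E e^{tS_n}\ii{S_n\ge x}}{M(t)},
\quad\text{where}\quad
M(t):=\E e^{tS_n}=\prod_i\cosh a_it.
\]
Note that $(\vp-\tanh v)e^{v\vp}=\vp/\cosh v$ for $\vp=\pm1$, and in
particular $1-\tanh v=e^{-v}/\cosh v$. Together with \eqref{eq:pivot}, this
yields
\begin{align}
F'(t)
&=\frac1{M(t)}\sum_ia_i\E(\vp_i-\tanh a_it)\,e^{tS_n}\ii{S_n\ge x}\notag\\
&=\frac1{M(t)}\sum_i\frac{a_i}{\cosh a_it}\,
  \E\vp_i\,e^{tS^{(i)}}\ii{S_n\ge x}\notag\\
&\ge P\,\frac{e^{xt}}{M(t)}\sum_i\theta_ia_i\,(1-\tanh a_it)\label{eq:F'}
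\end{align}
for $t\ge0$.

The weights $\theta_ia_i/m$ add up to $1$, and $b$ is the corresponding mean of
the $a_i$. Both $1-\tanh$ and $\ka$ are nonnegative and convex on
$[0,\infty)$. So, by Jensen's inequality,
\[
\sum_i\theta_ia_i\,(1-\tanh a_it)\ge m\,(1-\tanh bt)\ge x\,(1-\tanh bt)
\]
and, in view of \eqref{eq:norm}, \eqref{eq:ka}, and $\theta_i\le1$,
\[
\frac{t^2}2-\ln M(t)=t\sum_ia_i\ka(a_it)\ge t\sum_i\theta_ia_i\ka(a_it)
\ge tm\,\ka(bt)\ge xt\,\ka(bt).
\]
Thus \eqref{eq:F'} implies $F'(t)\ge P\,x\,e^{xt-t^2/2}w(t)$. Since $F(0)=P$
and $F\le1$, the integral of $F'$ over $[0,\infty)$ is at most $1-P$. Dividing
by $P$, we obtain \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
We first check that $w$ is convex on $[0,\infty)$. Write $v:=bt$,
$p:=\tanh v$, and $N:=x/b$. Then
$\ln w=\ln(1-p)+N\,(v^2/2-\ln\cosh v)$, whence
\[
\frac{w''}{b^2w}=\big(1+p-N(v-p)\big)^2+Np^2-(1-p^2).
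\]
This is nonnegative if $Np^2\ge1-p^2$. Otherwise,
\[
N(v-p)=N\int_0^p\frac{q^2\dd q}{1-q^2}\le\frac{Np^3}{1-p^2}\le p,
\]
so the squared term is at least $1$, and again $w''\ge0$.

Let $\ell(t):=w(x)+w'(x)(t-x)$. By convexity, $\ell\le w$ on $[0,\infty)$.
In particular $\ell(0)\le w(0)=1$. Also $w'(x)\ge w'(0)=-b\ge-1/x$. It follows
that $x\ell(t)\le x-t$ for $t\le0$, and so
\[
x\int_{-\infty}^0e^{xt-t^2/2}\ell(t)\dd t
\le\int_{-\infty}^0(x-t)\,e^{xt-t^2/2}\dd t=1.
\]
As $e^{xt-t^2/2}=\vpi(t-x)/\vpi(x)$, inequality \eqref{eq:key} now gives
\begin{equation}\label{eq:tangent}
\frac1P\ge\frac x{\vpi(x)}\int_{-\infty}^\infty\vpi(t-x)\,\ell(t)\dd t
=\frac{x\,w(x)}{\vpi(x)}.
\end{equation}

It remains to estimate $w(x)$. Put $u:=bx\in(0,1]$. Convexity of $\ln\cosh$
gives $\ln\cosh u\le u\ln\cosh1$. Concavity of $\tanh$ and \eqref{eq:ka'} give
$\ka'(us)\ge u^2\ka'(s)$ for $s\ge0$, and hence
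$\ka(u)=u\int_0^1\ka'(us)\dd s\ge u^3\ka(1)$. Here $\ln\cosh1<0.434$ and
$\ka(1)=\frac12-\ln\cosh1>0.066$. Therefore
\begin{align*}
-\ln w(x)&=u+\ln\cosh u-x^2\ka(u)\\
&\le\max_{z\ge0}\,\big(1.434\,z-0.066\,x^2z^3\big)
=\frac{0.956}x\sqrt{\frac{1.434}{0.198}}<\frac{2.6}x.
\end{align*}
With \eqref{eq:tangent}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
For $s\in(0,1]$, the ratio $\tanh(sv)/\tanh v$ is nondecreasing in $v>0$,
because its logarithmic derivative is
$\frac1v\big(\frac{2sv}{\sinh2sv}-\frac{2v}{\sinh2v}\big)\ge0$. So, by
\eqref{eq:ka'},
\[
\frac{\ka'(v)}{1+\tanh v}
=\frac{\tanh^2v}{1+\tanh v}\int_0^1s\,\Big(\frac{\tanh sv}{\tanh v}\Big)^2\dd s
\]
increases in $v>0$. The hypothesis of the lemma thus implies that
$x^2\tau\ka'(v)\le1+\tanh v$ for all $v\in(0,\tau]$.

Fix $t\in(0,x\tau]$ and let $g(v):=\ln(1-\tanh v)+xt\,\ka(v)$. Then
\[
g'(v)=xt\,\ka'(v)-(1+\tanh v)\le0\qquad\text{for }v\in(0,\tau].
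\]
With $u:=t/x$ we have $bt\le u\le\tau$, whence $w(t)=e^{g(bt)}\ge e^{g(u)}$.
By \eqref{eq:ka}, this means that
\[
e^{xt-t^2/2}\,w(t)\ge(1-\tanh u)\Big(\frac{e^u}{\cosh u}\Big)^{x^2}
=(1-\tanh u)(1+\tanh u)^{x^2}.
\]
Keeping only the part $t\le x\tau$ of the integral in \eqref{eq:key}, we get
\[
\frac1P\ge1+x^2\int_0^\tau(1-\tanh u)(1+\tanh u)^{x^2}\dd u
=(1+\tanh\tau)^{x^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
Besides the equality $Q(1)=\frac12$ from Remark~\ref{rem}, we need two values
of $Q$. From $C>14.1$ and tables of $\G$ and $\vpi$,
\begin{equation}\label{eq:values}
\begin{aligned}
Q(1.55)&>0.0605+\frac{14.1\cdot0.1199}{11.4025}>0.2087,\\
Q(2)&>0.0227+\frac{14.1\cdot0.0539}{13}>0.081.
\end{aligned}
\end{equation}

(i) Since $Q$ decreases on $(0,\infty)$, one has $Q\ge\frac12$ on $(0,1]$.
Next, for $d(x):=Q(x)-\frac1{2x^2}$,
\[
x^3d'(x)=1-x^3\vpi(x)\Big(1+C\,(11+x^2)\,\frac x{(9+x^2)^2}\Big).
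\]
Both $x^3\vpi(x)$ and $x/(9+x^2)^2$ increase on $(0,\sqrt3\,)$. So $d'$ can
change sign on $[1,1.55]$ only once, and only from $+$ to $-$. The minimum of
$d$ on this interval is therefore attained at an endpoint. But $d(1)=0$, and
$d(1.55)>0.2087-0.2082>0$ by \eqref{eq:values}.

(ii) For $r\in(1,2)$ and $y>0$, let $\psi(y):=r^yQ(\sqrt y\,)$. With
$\lambda:=\ln r-\frac12$,
\[
\sqrt{2\pi}\,\psi(y)
=\int_0^\infty\frac{e^{\lambda y}}{2\sqrt{y+s}}\,e^{-s/2}\dd s
+\frac{Ce^{\lambda y}}{9+y}.
\]
The integrand and the last term are log-convex in $y$, so $\psi$ is convex.
Moreover, $\psi(1)=r/2<1$. Consequently, if $\psi(y_0)\ge1$ for some $y_0>1$,
then $\psi\ge1$ on $[y_0,\infty)$. By \eqref{eq:values}, this applies to
$(r,y_0)=(\frac{25}{13},1.55^2)$ and to $(r,y_0)=(\frac{32}{17},4)$, because
$(13/25)^{2.4025}=0.2078\dots$ and $(17/32)^4=0.0796\dots$.

(iii) By \eqref{eq:mills}, it suffices to show that
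$\frac1x\,e^{2.6/x}\le\frac x{1+x^2}+\frac C{9+x^2}$, that is,
\[
\Big(1+\frac9{x^2}\Big)\Big(x\,(e^{2.6/x}-1)+\frac x{1+x^2}\Big)\le C.
\]
Each of the functions $9/x^2$, $x\,(e^{2.6/x}-1)$, and $x/(1+x^2)$ is positive
and decreasing for $x\ge1$; for the second one, expand the exponential in its
power series. So only $x=2.3$ has to be checked. There $e^{2.6/x}<3.1$, and
the left-hand side is less than $2.71\cdot(4.83+0.37)=14.092<C$.
\end{proof}

\end{document}
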